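\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{eg}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{The Kobayashi--Ochiai inequality without projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first Chern class of a Fano manifold of dimension $n$ is divisible by no
integer greater than $n+1$. We prove the same for every uniruled Moishezon
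manifold, and more generally for every uniruled manifold bimeromorphic to a
compact K\"ahler manifold. This follows from a vanishing theorem with no
positivity hypothesis: on such a manifold, a line bundle whose Chern class is
a proper fraction of the canonical class has no cohomology in any degree. We
also show that the Euler characteristic of such a bundle is a bimeromorphic
invariant of the Moishezon manifolds that carry one. In particular, the
$\hat A$-genus of a spin Moishezon manifold is a bimeromorphic invariant, and
vanishes if the manifold is uniruled.
\end{abstract}

\tableofcontents

\section{Introduction}

Kobayashi and Ochiai \cite{KO} showed that if $X$ is a compact complex
manifold of dimension $n$ with $-K_X=rL$ for an ample line bundle $L$, then
$r\le n+1$. The reason is that Kodaira vanishing supplies $r-1$ roots of the
polynomial $\chi(X,tL)$, which has degree $n$. Mori's bend-and-break method
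\cite{Mori} gives a second proof and a more general statement. A uniruled
projective manifold contains a rational curve $C$ with
$0<-K_X\cdot C\le n+1$, so the same bound holds for the divisibility of its
first Chern class.

Both proofs need an ample line bundle, and both break down for a Moishezon
manifold, that is, a compact complex manifold which is only bimeromorphic to a
projective one. Even when $\Pic(X)=\Z L$, the big generator $L$ need not be
nef. Kodaira vanishing is then unavailable, and a rational curve can break
into pieces of which some have negative degree, so that breaking need not lower
the degree of the others. This difficulty arises in the study of Moishezon
structures on $\C\P^n$ and on quadrics. Koll\'ar \cite[\S5.3]{Kol91} proved the
inequality for Moishezon threefolds with Picard group $\Z$, and Nakamura
\cite{Nak} obtained results in higher dimensions under hypotheses on the linear
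system $|L|$. In the presence of a circle action, the required roots of the
Hilbert polynomial come instead from the rigidity theorem of Hattori
\cite{Hat}; see \cite{HM} for complete toric manifolds. As far as we know, the
inequality was open for $n\ge4$ even with Picard group $\Z$.

We prove it here in every dimension, with no hypothesis on the Picard group,
for all uniruled manifolds in Fujiki's class $\cC$ (Corollary
\ref{cor:index}). It turns out that the part of Kodaira vanishing used by
Kobayashi and Ochiai needs only uniruledness: if $c_1(D)=\theta c_1(K_X)$ with
$0<\theta<1$, then $H^i(X,D)=0$ for all $i$. This is the first half of our main
result, Theorem \ref{thm:main}. The second half says that, for Moishezon
manifolds, these groups depend only on the bimeromorphic class of $X$, up to a
numerically trivial twist of $D$.

For $\theta=1/2$ the groups in question compute the index of the Dirac
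operator. They were known to vanish for K\"ahler manifolds of positive scalar
curvature \cite{Hit}, and Yang \cite{Yang} proved that $\hat A(X)=0$ under a
Hermitian positivity condition. Our theorem replaces the curvature hypotheses
by the existence of rational curves.

Kobayashi and Ochiai also showed that $r=n+1$ forces $X\cong\P^n$. We do not
extend that part of their theorem. In the extremal case we show only that $X$
is rationally connected and has the Hilbert polynomial of $\P^n$.

The method is to pass to a projective model by a sequence of blow-ups. This
destroys the divisibility of the canonical class. However, if one adds the
exceptional divisor to the canonical class before multiplying by $\theta$, and
then rounds down, no blow-up changes the cohomology. The use of log
discrepancies to make an invariant insensitive to blowing up is familiar from
the theory of elliptic genera \cite{BL,Wang}, and the rounding is that of
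\cite{EV}. On the projective model we run the minimal model program with the
exceptional divisor as boundary, and follow the cohomology through each step by
relative vanishing theorems; compare \cite{HW} for an argument of this kind.
The two inequalities on $\theta$ serve the two sides of a flip: $\theta<1$
gives vanishing before the flip, and $\theta>0$ gives vanishing after it.

The paper is arranged as follows. Section \ref{sec:fractional} fixes the
terminology, states the main theorem, and derives its consequences. Section
\ref{sec:blowup} treats blow-ups, and Section \ref{sec:mmp} treats the steps of
the minimal model program. The two halves of the main theorem are proved in
Sections \ref{sec:vanishing} and \ref{sec:invariance}. Section
\ref{sec:further} discusses some questions that remain.

Conventions: Manifolds are complex and connected. We write line bundles
additively, and follow \cite{KM} for the terminology of pairs. For a
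$\Q$-divisor $A$, we write $\lfloor A\rfloor$ and $\{A\}$ for its
coefficientwise integer and fractional parts.

\section{Fractional canonical bundles}\label{sec:fractional}

A compact manifold is in {\em class $\cC$} if it is bimeromorphic to a compact
K\"ahler manifold. This class contains the Moishezon manifolds, and so all
smooth complete algebraic varieties. Such a manifold $X$ is {\em uniruled} if
there is a holomorphic map $\P^1\times T\to X$, nonconstant on each
$\P^1\times\{t\}$, whose image has nonempty interior.

A general member $C$ of such a family is free, meaning that the pull-back of
$T_X$ is globally generated. It follows that $K_X\cdot C\le-2$, that the
deformations of $C$ fill an open set, and that a general deformation avoids any
given analytic subset of codimension at least $2$. See \cite[II.3]{Kol96}; the
proofs use only the deformation theory of maps.

We will need the rational quotient of Campana \cite{Cam}.

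\begin{thm}\label{thm:quotient}
Let $X$ be a uniruled manifold in class $\cC$. There is a meromorphic fibration
$X\dashrightarrow B$, holomorphic and proper on a dense Zariski open subset,
whose general fibre $F$ is a rationally connected compact manifold of positive
dimension. This fibration is bimeromorphic to a projective morphism of compact
K\"ahler manifolds.
\end{thm}

The last assertion is due to Claudon and H\"oring \cite{CH}. The normal bundle
of $F$ is trivial, so $K_F=K_X|_F$. A K\"ahler model of $F$ has no holomorphic
forms of positive degree, and is therefore projective by Kodaira's criterion.
Thus $F$ is Moishezon, and $H^i(F,\cO_F)=0$ for $i>0$.

\begin{defn}
Let $\theta$ be a rational number with $0<\theta<1$. A {\em fractional
canonical bundle of weight $\theta$} on a compact manifold $X$ is a holomorphic
line bundle $D$ such that $c_1(D)=\theta c_1(K_X)$ in $H^2(X;\Q)$.
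\end{defn}

Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $\theta$ be a rational number with $0<\theta<1$.
\begin{enumerate}
\item[(i)] If $X$ is a uniruled manifold in class $\cC$ and $D$ is a fractional
canonical bundle of weight $\theta$ on $X$, then $H^i(X,D)=0$ for all $i$.
\item[(ii)] Let $X_1$, $X_2$ be bimeromorphic Moishezon manifolds, with
fractional canonical bundles $D_1$, $D_2$ of weight $\theta$. Then there is a
line bundle $P$ on $X_2$ with torsion first Chern class such that
\[
H^i(X_1,D_1)\cong H^i(X_2,D_2+P)\qquad\text{for all }i.
\]
In particular, $\chi(X_1,D_1)=\chi(X_2,D_2)$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (i) fails at both ends of the interval, since $H^0(X,\cO_X)$ and
$H^{\dim X}(X,K_X)$ are nonzero.
\end{rem}

\begin{eg}
Let $X$ be the blow-up of $\P^3$ at finitely many points, with hyperplane class
$H$ and exceptional divisors $E_j$. Then $D=-2H+\sum_jE_j$ has weight $1/2$,
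and $H^*(X,D)=H^*(\P^3,\cO(-2))=0$. If the points are general and sufficiently
numerous, $-K_X$ is not even pseudo-effective. Thus, already for projective
manifolds, (i) applies where the usual vanishing theorems do not.
\end{eg}

The inequality of the title follows at once.

\begin{cor}\label{cor:index}
Let $X$ be a uniruled manifold of dimension $n$ in class $\cC$, and let $d$ be
the dimension of the general fibre of its rational quotient. If $c_1(X)$ is
divisible by the positive integer $r$ in $H^2(X;\Z)/\mathrm{torsion}$, then
\[
r\le d+1\le n+1.
\]
If $r=n+1$, then $X$ is rationally connected and Moishezon, and a line bundle
$L$ with $c_1(X)=(n+1)c_1(L)$ modulo torsion satisfies
$\chi(X,tL)=\binom{t+n}{n}$. In particular, $c_1(X)^n=(n+1)^n$.
\end{cor}

\begin{proof}
Let $F$ be a general fibre. Then $c_1(F)=c_1(X)|_F$ is divisible by $r$ modulo
torsion. Since $H^2(F,\cO_F)=0$, there is a line bundle $L$ on $F$ with
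$c_1(F)=rc_1(L)$ modulo torsion. By the Riemann--Roch theorem,
$p(t)=\chi(F,tL)$ is a polynomial of degree at most $d$, and
$p(0)=\chi(\cO_F)=1$.

For $0<j<r$, the bundle $-jL$ is fractional canonical of weight $j/r$, so
$p(-j)=0$ by Theorem \ref{thm:main}(i). Hence $r-1\le d$. If $r=n+1$, then
$F=X$, and $p$ is determined by its $n$ roots and its value at $0$.
\end{proof}

\begin{rem}
The corollary applies to every Moishezon manifold with $-K_X$ big. Indeed, let
$q:V\to X$ be a modification with $V$ smooth and projective. If $K_V$ were
pseudo-effective, the exceptional divisor $K_V-q^*K_X$ would be big, which is
absurd. So $V$ is uniruled by \cite{BDPP}. In particular, if $\Pic(X)=\Z L$
with $L$ big and $K_X=mL$, then $m\ge-(n+1)$.
\end{rem}

Taking $\theta=1/2$ gives consequences in differential topology. Recall that a
closed spin manifold of real dimension $m$ has an invariant $\alpha\in KO_m$,
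the index of its Dirac operator.

\begin{cor}\label{cor:spin}
Bimeromorphic spin Moishezon manifolds have the same $\hat A$-genus. If $X$ is
a uniruled manifold in class $\cC$, then $\alpha(X)=0$ for every spin structure
on $X$. Every simply connected uniruled manifold in class $\cC$ of dimension
$n\ge3$ has a Riemannian metric of positive scalar curvature.
\end{cor}

\begin{proof}
A spin structure corresponds to a holomorphic square root $D$ of $K_X$, and its
Dirac operator has the symbol of the Dolbeault operator of $D$; see
\cite{Ati,Hit}. Thus $\hat A(X)=\chi(X,D)$, and the first claim follows from
Theorem \ref{thm:main}(ii).

If $n$ is even, $\alpha(X)$ is determined by $\hat A(X)$. If $n\equiv1\pmod4$,
it is the mod $2$ index $\sum_i\dim H^{2i}(X,D)$, and if $n\equiv3\pmod 4$ it
lies in the zero group. The second claim therefore follows from Theorem
\ref{thm:main}(i). Finally, a closed simply connected manifold of real
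dimension at least $5$ has a metric of positive scalar curvature if it is not
spin \cite{GL}, or if it is spin with $\alpha=0$ \cite{Sto}.
\end{proof}

\begin{cor}
Let $X_1$, $X_2$ be bimeromorphic Moishezon manifolds of dimension $n$ whose
canonical bundles are both $r$-th powers, with $r\ge n$. Then
$\chi(X_1,tK_{X_1})=\chi(X_2,tK_{X_2})$ for all $t$. In particular,
$c_1(X_1)^n=c_1(X_2)^n$.
\end{cor}

\begin{proof}
Both sides are polynomials of degree at most $n$. They agree at $t=j/r$ for
$0<j<r$ by Theorem \ref{thm:main}(ii). They agree at $t=0$ and $t=1$ by the
bimeromorphic invariance of $\chi(\cO)$ and Serre duality. This gives $r+1>n$
values.
\end{proof}

\section{Blow-ups and cohomology}\label{sec:blowup}

Fix a compact manifold $X$. By a {\em tower} over $X$ we mean a finite
composition $p:W\to X$ of blow-ups, in which each centre is a connected
submanifold of codimension at least $2$ having normal crossings with the
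exceptional divisor of the preceding blow-ups. The reduced exceptional divisor
$\Delta_W$ of a tower has simple normal crossings.

We use Hironaka's theorems \cite{Hir,BM} in the following form: given a tower
$W\to X$ and a bimeromorphic map from $W$ to a compact manifold $V$, the tower
can be extended so that the map to $V$ becomes holomorphic.

For a tower $p:W\to X$, write
\[
K_W+\Delta_W=p^*K_X+A_W,\qquad A_W=\sum_{E\subset\Delta_W}a_X(E)\,E.
\]
Here $a_X(E)$ is the log discrepancy of $E$ with respect to $X$. It is defined
for a prime divisor on any modification of $X$, and equals $1$ if $E$ is not
exceptional. Given a fractional canonical bundle $D$ of weight $\theta$ on $X$,
set
\[
D_W=p^*D+\lfloor\theta A_W\rfloor,\qquad \Phi_W=\{\theta A_W\}.
\]
Then, in rational cohomology,
\begin{equation}\label{eq:class}
D_W\equiv\theta(K_W+\Delta_W)-\Phi_W.
\end{equation}

\begin{lem}\label{lem:blowup}
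Let $W$ be a tower over $X$, and let $\pi:W'\to W$ extend it. Then
$D_{W'}-\pi^*D_W$ is an effective exceptional divisor, and the induced map
$H^*(W,D_W)\to H^*(W',D_{W'})$ is an isomorphism. In particular,
$H^*(X,D)\cong H^*(W,D_W)$.
\end{lem}

\begin{proof}
We may assume that $\pi$ is a single blow-up, with exceptional divisor $E$ and
centre $Z$ of codimension $c$. Let $E_1,\dots,E_k$ be the components of
$\Delta_W$ containing $Z$, and put $a_j=a_X(E_j)$. Since $\Delta_W$ has normal
crossings, $k\le c$. We have
\[
K_{W'}+\Delta_{W'}=\pi^*(K_W+\Delta_W)+(c-k)E,
\]
so that $a_X(E)=c-k+\sum_ja_j$. Therefore $D_{W'}=\pi^*D_W+mE$, where
\[
m=\lfloor\theta a_X(E)\rfloor-\sum_{j=1}^k\lfloor\theta a_j\rfloor
 =\Big\lfloor(c-k)\theta+\sum_{j=1}^k\{\theta a_j\}\Big\rfloor.
\]
The last expression is the integer part of a sum of $c$ numbers in $[0,1)$.
Hence $0\le m\le c-1$.

For $1\le l\le c-1$, consider the exact sequence
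\[
0\to\cO((l-1)E)\to\cO(lE)\to\cO_E(lE)\to0.
\]
The third term restricts to $\cO(-l)$ on each fibre $\P^{c-1}$ of $E\to Z$, so
all of its direct images vanish. It follows that
$R\pi_*\cO(mE)=R\pi_*\cO=\cO_W$, and the projection formula completes the
proof.
\end{proof}

\section{Contractions and flips}\label{sec:mmp}

In this section, $f:W\to B$ is a projective surjective morphism of manifolds
with connected fibres, and $b$ is a point of $B$. We work over a Stein
neighbourhood of $b$, which we shrink finitely many times without comment. Line
bundles on $W$ are then represented by divisors. Numerical equivalence, written
$\equiv$, is relative to $B$, and $\Q$-factoriality refers to divisors defined
near the fibre over $b$. A divisor is pseudo-effective over $B$ if its
restriction to a very general fibre is pseudo-effective.

For Moishezon manifolds, and hence for Corollary \ref{cor:index}, only the case
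in which $B$ is a point is needed. In that case the following two results are
\cite[Theorem 1-2-5, Remark 1-2-6]{KMM} and \cite[Corollaries 1.3.3,
1.4.2]{BCHM}. For projective morphisms of analytic spaces they are proved,
together with the cone and contraction theorems, in \cite{Fuj}.

\begin{thm}[Kawamata--Viehweg vanishing]\label{thm:KV}
Let $g:V\to Y$ be a projective morphism, $(V,\Gamma)$ a klt pair, and $D$ a
$\Q$-Cartier Weil divisor such that $D-K_V-\Gamma$ is $g$-ample. Then
$R^ig_*\cO_V(D)=0$ for $i>0$.
\end{thm}

\begin{rem}
If $V$ is $\Q$-factorial and klt, it is enough that $(V,\Gamma)$ be log
canonical, as we may replace $\Gamma$ by $(1-\epsilon)\Gamma$. We use the
theorem in this form.
\end{rem}

\begin{thm}\label{thm:BCHM}
Let $(W,\Gamma)$ be klt, with $\Gamma$ big over $B$ and $K_W+\Gamma$ not
pseudo-effective over $B$. Then the $(K_W+\Gamma)$-minimal model program over
$B$ with scaling of an ample divisor ends with a Mori fibre space.
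\end{thm}

Now let $\Delta$ be a reduced simple normal crossing divisor on $W$ such that
$K_W+\Delta$ is not pseudo-effective over $B$. Choose an $f$-ample $\Q$-divisor
$H$ so small that $K_W+\Delta+H$ is still not pseudo-effective, and a klt
boundary $\Gamma\sim_\Q\Delta+H$. Run the program of Theorem \ref{thm:BCHM}
with scaling of a multiple of $H$. Each contracted ray is negative for
$K+\Gamma$ and positive for the transform of $H$, so it is negative for
$K+\Delta$. We thus obtain a sequence
\begin{equation}\label{eq:mmp}
W=W_0\dashrightarrow W_1\dashrightarrow\cdots\dashrightarrow W_s\to Y
\end{equation}
of $(K+\Delta)$-negative divisorial contractions and flips, followed by a
$(K+\Delta)$-negative contraction of fibre type. Each $W_k$ is $\Q$-factorial
and klt. Each pair $(W_k,\Delta_k)$ is log canonical, where $\Delta_k$ is the
push-forward of $\Delta$.

The next definition records the properties of \eqref{eq:class} that persist
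along this sequence.

\begin{defn}
Let $V$ be $\Q$-factorial, klt and projective over $B$, and let $\Delta$ be a
reduced divisor with $(V,\Delta)$ log canonical. A Weil divisor $D$ on $V$ is
{\em adapted} to $\Delta$ if
\[
D\equiv\theta(K_V+\Delta)-\Phi
\]
for a $\Q$-divisor $\Phi$ supported on $\Delta$ with coefficients in $[0,1)$.
\end{defn}

\begin{lem}\label{lem:step}
Let $D$ be adapted to $\Delta$, and let $g:V\to Y$ be the contraction of a
$(K_V+\Delta)$-negative extremal ray over $B$.
\begin{enumerate}
\item[(a)] If $g$ is of fibre type, then $Rg_*\cO_V(D)=0$.
\item[(b)] If $g$ is divisorial, then $g_*D$ is adapted to $g_*\Delta$, and
\[
Rg_*\cO_V(D)=\cO_Y(g_*D).
\]
\item[(c)] If $g$ is small, with flip $g^+:V^+\to Y$, then the strict transform
$D^+$ is adapted to $\Delta^+$, and
\[
Rg_*\cO_V(D)=\cO_Y(g_*D)=Rg^+_*\cO_{V^+}(D^+).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $0\le\Delta-\Phi\le\Delta$, the pair $(V,\Delta-\Phi)$ is log canonical.
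Moreover,
\[
D-(K_V+\Delta-\Phi)\equiv-(1-\theta)(K_V+\Delta)
\]
is $g$-ample, because $\theta<1$. By Theorem \ref{thm:KV}, $R^ig_*\cO_V(D)=0$
for $i>0$ in all three cases.

(a) Suppose that $\cO_V(D)$ has a nonzero section over an open subset of $Y$.
Choose a curve $C$ in a fibre over that subset, contained neither in $\Delta$
nor in the divisor of the section. Then
\[
0\le D\cdot C=\theta(K_V+\Delta)\cdot C-\Phi\cdot C<0,
\]
a contradiction. So $g_*\cO_V(D)=0$ as well.

For the two birational cases, put $N=D-\theta(K_V+\Delta)+\Phi$. This divisor
is numerically trivial. By the contraction theorem, $g_*N$ is $\Q$-Cartier and
$N=g^*g_*N$, so $g_*N$ is numerically trivial. In case (c), so is
$N^+=(g^+)^*g_*N$. This proves the assertions about adaptedness.

(b) Let $E$ be the exceptional divisor of $g$, and write
\[
K_V+\Delta=g^*g_*(K_V+\Delta)+aE,\qquad \Phi=g^*g_*\Phi+\phi E.
\]
Here $a>0$, since the ray is negative. Also $\phi<1$, since $g^*g_*\Phi$ is
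effective and the coefficients of $\Phi$ are less than $1$. From $N=g^*g_*N$ we
get
\[
D=g^*g_*D+(\theta a-\phi)E,\qquad\theta a-\phi>-1.
\]
Let $h$ be a local meromorphic function on $Y$ with $\dv h+g_*D\ge0$. Then
$\dv(g^*h)+D\ge(\theta a-\phi)E$. The left side has integer coefficients, so it
is effective. Thus $\cO_Y(g_*D)\subset g_*\cO_V(D)$, and the reverse inclusion
is clear.

(c) As $g$ and $g^+$ are small, we have
$g_*\cO_V(D)=\cO_Y(g_*D)=g^+_*\cO_{V^+}(D^+)$. It remains to show that the
higher direct images under $g^+$ vanish.

Choose a divisor $M$ on $Y$, ample over $B$, such that $g^*M-(K_V+\Delta)$ is
ample over $B$. By Bertini's theorem, there is an effective $\Q$-divisor $G$
such that $(V,\Delta+G)$ is log canonical and
\[
K_V+\Delta+G\sim_\Q g^*M.
\]
Then $K_{V^+}+\Delta^++G^+\sim_\Q(g^+)^*M$. The two pairs are crepant pull-backs
of the same pair on $Y$, so $(V^+,\Delta^++G^+)$ is log canonical. Hence so is
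$(V^+,\Delta^++G^+-\Phi^+)$, whose boundary is smaller and still effective.
Finally, over $Y$,
\[
D^+-(K_{V^+}+\Delta^++G^+-\Phi^+)\equiv D^++\Phi^+
\equiv\theta(K_{V^+}+\Delta^+).
\]
This is $g^+$-ample, because $\theta>0$, and Theorem \ref{thm:KV} applies.
\end{proof}

\begin{prop}\label{prop:relative}
Let $\Delta$ be a reduced simple normal crossing divisor on $W$ such that
$K_W+\Delta$ is not pseudo-effective over $B$, and let $D$ be adapted to
$\Delta$. Then $Rf_*\cO_W(D)=0$ near $b$.
\end{prop}

\begin{proof}
Let $D_k$ be the push-forward of $D$ to the space $W_k$ in \eqref{eq:mmp}. By
parts (b) and (c) of Lemma \ref{lem:step}, each $D_k$ is adapted to $\Delta_k$,
and the derived direct image of $\cO_{W_k}(D_k)$ on $B$ does not depend on $k$.
For $k=s$ it is zero by part (a).
\end{proof}

\section{Vanishing}\label{sec:vanishing}

We now prove Theorem \ref{thm:main}(i). The first step is to find a tower to
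which Proposition \ref{prop:relative} applies.

\begin{lem}\label{lem:model}
Let $X$ be a uniruled manifold in class $\cC$. There are a tower $p:W\to X$ and
a projective surjective morphism $f:W\to B$ with connected fibres, onto a
compact manifold, such that $K_W+\Delta_W$ is not pseudo-effective on the
general fibre of $f$. If $X$ is Moishezon, we may take $B$ to be a point.
\end{lem}

\begin{proof}
If $X$ is Moishezon, let $V$ be a projective manifold bimeromorphic to $X$, and
let $B$ be a point. Otherwise, let $V\to B$ be the projective morphism of
Theorem \ref{thm:quotient}. After replacing $V$ by a tower over it, we may
assume that $V\to X$ is holomorphic. Choose a tower $p:W\to X$ that factors
through $V$. A $p$-ample line bundle is also ample over $V$, so $W\to V$ is
projective, and hence so is the composition $f:W\to B$.

In either case, the general fibre of $f$ is the strict transform of a compact
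uniruled submanifold $F\subset X$ with $K_F=K_X|_F$. The set $p(\Delta_W)$ has
codimension at least $2$ in $X$, and so meets a general $F$ in codimension at
least $2$. There is therefore a family of free rational curves in $F$ that fills
an open subset of $F$ and avoids $p(\Delta_W)$. These curves lift to curves $C$
in the fibre of $f$, disjoint from $\Delta_W$, and
\[
(K_W+\Delta_W)\cdot C=K_F\cdot p_*C\le-2.
\]
A pseudo-effective divisor on a projective manifold has nonnegative degree on a
family of curves that fills an open set. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $W$ and $f$ as in Lemma \ref{lem:model}. By \eqref{eq:class}, $D_W$ is
adapted to $\Delta_W$ over a neighbourhood of each point of $B$. Proposition
\ref{prop:relative} gives $Rf_*D_W=0$, so that $H^*(W,D_W)=0$. By Lemma
\ref{lem:blowup}, $H^*(X,D)=0$.
\end{proof}

\section{Bimeromorphic invariance}\label{sec:invariance}

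It remains to prove Theorem \ref{thm:main}(ii). If $X_1$ and $X_2$ are
uniruled, both sides vanish by part (i), so we assume that they are not. Line
bundles on a Moishezon manifold have nonzero meromorphic sections, and we may
thus regard $D_1$ and $D_2$ as divisors.

Choose a projective manifold $V$ with modifications $p_j:V\to X_j$ compatible
with the given bimeromorphic map. Let $R_j$ be the Jacobian divisor of $p_j$,
so that $K_V=p_j^*K_{X_j}+R_j$. Its coefficient is at least $1$ along each
$p_j$-exceptional divisor, and zero along all other divisors. The $\Q$-divisor
\[
T=(p_1^*D_1+\theta R_1)-(p_2^*D_2+\theta R_2)
\]
is trivial in rational cohomology, since both terms have the class of
$\theta K_V$. By the negativity lemma \cite[Lemma 3.39]{KM},
\begin{equation}\label{eq:descend}
T=p_j^*p_{j*}T\qquad(j=1,2).
\end{equation}

\begin{lem}\label{lem:integral}
The divisor $T$ has integer coefficients.
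\end{lem}

\begin{proof}
Since $V$ is not uniruled, $K_V$ is pseudo-effective \cite{BDPP}. Fix an ample
divisor $H$ on $V$. Choose a rational $\epsilon>0$ so small that all
coefficients of $\epsilon(H-p_j^*p_{j*}H)$ are greater than $-1$, for $j=1,2$,
and choose an effective $\Q$-divisor $G\sim_\Q K_V+\epsilon H$. The divisor
$G-R_j-\epsilon H$ is $\Q$-linearly equivalent to a pull-back from $X_j$, so it
is the pull-back of its push-forward. In other words,
\[
G=p_j^*p_{j*}G+R_j+\epsilon(H-p_j^*p_{j*}H).
\]
Suppose that $E$ is a $p_j$-exceptional prime divisor, and that $E'$ is the
strict transform of a prime divisor of $X_j$ containing $p_j(E)$. Along $E$,
the first term on the right has coefficient at least $\ord_{E'}G$, and the
other two terms have positive sum. Hence
\begin{equation}\label{eq:descent}
\ord_EG>\ord_{E'}G.
\end{equation}

Assume that $T$ is not integral. Among the prime divisors $E$ of $V$ with
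$\ord_ET\notin\Z$, choose one for which $\ord_EG$ is least. If $E$ were
$p_j$-exceptional, then by \eqref{eq:descend} some prime divisor of $X_j$
containing $p_j(E)$ would have a non-integer coefficient in $p_{j*}T$. Its
strict transform $E'$ would contradict the choice of $E$, by
\eqref{eq:descent}. So $E$ is exceptional for neither map. But then $E$ occurs
in neither $R_1$ nor $R_2$, and $\ord_ET$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Lemma \ref{lem:integral}, $P=p_{2*}T$ is a divisor on $X_2$. Its Chern class
is torsion, because $p_2^*P=T$ and $p_2^*$ is injective on rational cohomology.
Replacing $D_2$ by $D_2+P$, we may assume that $T=0$.

For a prime divisor $E$ on any modification of $V$, we have
$a_{X_j}(E)=a_V(E)+\ord_ER_j$. The vanishing of $T$ thus shows that the integer
\[
d(E)=\lfloor\ord_ED_j+\theta a_{X_j}(E)\rfloor
\]
is the same for $j=1$ and $j=2$. Consequently, on a tower $W$ over either
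$X_1$ or $X_2$, the divisor of Section \ref{sec:blowup} is given by the single
formula $D_W=\sum_{E\subset W}d(E)E$.

Let $W$ and $W'$ be two such towers, not necessarily over the same $X_j$, and
suppose that the bimeromorphic map $q:W'\to W$ is holomorphic. Every prime
divisor of $W'$ appears on some tower extending $W$, so Lemma \ref{lem:blowup}
gives $D_{W'}\ge q^*D_W$. We therefore have maps
$H^*(W,D_W)\to H^*(W',D_{W'})$, compatible with composition, which are
isomorphisms when $W'$ extends the tower $W$.

Now choose holomorphic maps $W_4\to W_3\to W_2\to W_1=X_1$, where $W_2$ is a
tower over $X_2$, $W_3$ is a tower over $X_1$, and $W_4$ extends $W_2$. In the
sequence
\[
H^*(W_1,D_{W_1})\to H^*(W_2,D_{W_2})\to H^*(W_3,D_{W_3})\to H^*(W_4,D_{W_4}),
\]
the composition of any two consecutive maps is an isomorphism. Hence all three
maps are isomorphisms, and
\[
H^*(X_1,D_1)\cong H^*(W_2,D_{W_2})\cong H^*(X_2,D_2).
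\]
The statement about Euler characteristics follows, since by the Riemann--Roch
theorem twisting by $P$ does not change them.
\end{proof}

\section{Further directions}\label{sec:further}

The main question left open is the case of equality in Corollary
\ref{cor:index}.

\begin{question}
Let $X$ be a Moishezon manifold of dimension $n$ with $\Pic(X)=\Z L$, where $L$
is big and $K_X=-(n+1)L$. Is $X$ isomorphic to $\P^n$?
\end{question}

The answer is yes for $n=3$ \cite{Kol91}. In general we now know that
$\chi(X,L)=n+1$, but to apply the methods of \cite{Nak} one needs sections of
$L$. The class of $L$ is $-1/(n+1)$ times the canonical class, which lies just
outside the range of Theorem \ref{thm:main}. We therefore have no control over
the higher cohomology of $L$ in even degrees.

\medskip

Our proof of the inequality produces no rational curves of low degree. It would
be explained geometrically by a positive answer to the following question.

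\begin{question}
Does every uniruled Moishezon manifold of dimension $n$ contain a rational
curve $C$ with $0<-K_X\cdot C\le n+1$?
\end{question}

Finally, when $K_X$ is an $r$-th power, the numbers $\chi(X,\frac jrK_X)$ are,
up to normalization, values at cusps of the elliptic genus of level $r$. The
full genus is not a bimeromorphic invariant: the quadric fourfold and
$\P^1\times\P^3$ are both spin, and have signatures $2$ and $0$. For manifolds
that are not uniruled, however, Lemma \ref{lem:integral} with $\theta=1/r$
shows that $R_1\equiv R_2\pmod r$, which is a congruence form of
$K$-equivalence. In view of \cite{BL,Wang}, it is natural to ask whether the
whole level $r$ elliptic genus is invariant in that case.

\end{document}
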